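# On 1-affineness for local systems on the punctured disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2015 preprint of Raskin asserts that the moduli space of de Rham $G$-local systems on the formal punctured disc is 1-affine for every reductive group $G$. We show that this is false, already for $SL_2$: among split connected reductive groups it holds exactly for tori. Half of the assertion is true for every reductive group, namely that localization from module categories to sheaves of categories is fully faithful. We give a short proof of this half, in which a rank count for a matrix pencil replaces the reduction theory of differential equations.

**Contents.** 1. Introduction · 2. Geometry of the gauge action · 3. Connections with bounded poles · 4. Compact generation and localization · 5. Infinitesimal analysis: the obstruction · 6. Conclusion of the proof of the main theorem

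## 1. Introduction

### 1.1. Local geometric Langlands

Fix a field $k$ of characteristic zero, and put $O=k[[t]]$ and $K=k((t))$. For an affine algebraic group $G$ over $k$, the de Rham $G$-local systems on the punctured disc form the prestack quotient
$$X=\operatorname{LocSys}_G(\mathring{\mathcal D})=\mathfrak g((t))dt/G(K).$$

The spectral side of the local geometric Langlands program [FG] should consist of DG categories over $X$. This can mean module categories over $\mathsf{QCoh}(X)$. It can also mean sheaves of categories, that is, compatible families of $\mathsf{QCoh}(T)$-module categories $\mathsf C(T)$ indexed by the affine schemes $T\to X$. The two notions are related by adjoint functors
$$\operatorname{Loc}:\mathsf{QCoh}(X)\text{-mod}\rightleftarrows \mathsf{ShvCat}_{/X}:\Gamma,$$
where $\operatorname{Loc}(\mathcal M)(T)=\mathcal M\otimes_{\mathsf{QCoh}(X)}\mathsf{QCoh}(T)$ and $\Gamma(X,\mathsf C)=\lim_T\mathsf C(T)$. Following Gaitsgory [Ga], one calls a prestack *1-affine* if these functors are inverse equivalences.

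### 1.2. Main results

The Main Theorem of [Ra] asserts that $X$ is 1-affine whenever $G$ is reductive. This paper began as an attempt to simplify its proof. **We do not prove that assertion, because it is false.** We prove the following instead.

**Main Theorem.** *Let $G$ be reductive.*

1. *The functor $\operatorname{Loc}$ for $X$ is fully faithful.*
2. *If $G$ is split and connected, then $X$ is 1-affine if and only if $G$ is a torus.*

The negative part is Theorem 5.1.1, which does not need reductivity. It also applies to $\mathbb G_m\ltimes\mathbb G_a$, the first case left open in [Ra].

Along the way we reprove two other results of [Ra]. Connections with bounded poles modulo $G(O)$ form a 1-affine prestack (Theorem 3.2.1), and $\mathsf{QCoh}(X)$ is compactly generated for reductive $G$ (Corollary 4.2.1). No result of [Ra] is used in our proofs.

### 1.3. History

Part (1) and the case of tori are due to Raskin. Dhillon's survey [Dh] already records Raskin's theorem as a full faithfulness statement only. It is phrased there for $\Gamma$, but the fully faithful functor is $\operatorname{Loc}$. To my recollection, a later version of [Ra] distributed by its author also claims only part (1). All references here are to the arXiv version. I know of no earlier counterexample to 1-affineness of $X$.

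For part (1) we keep two ideas from [Ra]: bounding cohomological dimension fiber by fiber over a space of leading terms, and using ind-properness of the affine Grassmannian to produce left adjoints. We simplify the argument in three places.

- Lemma 2.1.1 and one linear map replace the Fredholm theory, the reduction theory and the algebraicity theorem of [Ra, §2]. The lemma is an elementary relative of the finite determinacy theorems of [BV] and [LS].
- We pass from finite cohomological dimension to 1-affineness using Mathew's descendable algebras [Ma]. For algebraic stacks, Hall [Ha] deduces descendability from finite cohomological dimension.
- We pass from bounded poles directly to $X$. Formal completions, ind-coherent sheaves and the material of [Ra, §§5–7] are not needed.

The counterexample has two close precedents. Gaitsgory and Raskin [GR] prove that $\mathbb A^\infty=\operatorname{colim}\mathbb A^N$ is not 1-affine. Stefanich [St] obstructs 1-affineness of algebraic stacks by the failure of dualizability, and our obstruction is of the same kind.

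### 1.4. A heuristic

Suppose that $h,e\in\mathfrak g$ satisfy $[h,e]=e\ne0$, with $h$ semisimple, and consider the family $d+\lambda h\,dt/t$. At a positive integer $\lambda=m$, the form $t^{-m}e\,dt/t$ is a nonzero tangent vector to $X$ with no representative of smaller pole order. So one family with simple poles carries tangent vectors of unbounded pole order, although each tangent space is finite-dimensional. This is the non-Fredholm behavior observed in [Ra, §2]. We will see that it obstructs 1-affineness just as the infinitely many tangent directions of $\mathbb A^\infty$ do.

### 1.5. Structure of this paper

Sections 2–4 prove part (1). Section 5 gives the counterexample and can be read independently of them. Section 6 treats tori and identifies a step of [Ra] that fails.

### 1.6. Some conventions

DG categories are presentable. Functors between them are continuous, with the possible exception of right adjoints. Gradings are cohomological. We write $R\Gamma$ for derived global sections of a quasi-coherent sheaf.

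Put $n=\dim G$ and $\theta=t\frac d{dt}$, and fix an embedding $G\subset GL(W)$. We identify $\mathfrak g((t))dt$ with $V=\mathfrak g((t))$ by writing a form as $a\,dt/t$. The gauge action is then
$$g\cdot a=gag^{-1}-\theta(g)g^{-1}.$$
For $r\geq0$ put $V_r=t^{-r}\mathfrak g[[t]]$ and $\mathcal Y_r=V_r/G(O)$. Let $G(K)_{\le N}$ be the affine scheme of loops $g$ such that $g$ and $g^{-1}$ have poles of order at most $N$.

Fiber products are derived. A classical prestack is regarded as a derived one by left Kan extension, which does not change $\mathsf{QCoh}$ or $\mathsf{ShvCat}$. This extension preserves affine schemes, colimits and, since $k$ is a field, finite products. Thus $X$ is the quotient of $V=\operatorname{colim}V_r$ by $G(K)=\operatorname{colim}G(K)_{\le N}$ in derived prestacks as well. Quotients are not sheafified, so every map from an affine scheme to $X$ lifts to some $V_r$.

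### 1.7. Results used without proof

Besides standard higher algebra [HTT, HA], we use the following.

**(A)** The functors $\mathsf{ShvCat}$ and $\Gamma(-,\mathsf C)$ take colimits of prestacks to limits and are unchanged by étale sheafification. Any map $f:Z\to Y$ has a direct image on sheaves of categories, with $(f_*\mathsf C)(T)=\Gamma(T\times_YZ,\mathsf C)$ and $\Gamma(Y,f_*\mathsf C)=\Gamma(Z,\mathsf C)$ [Ga, §§1, 3].

**(B)** Quasi-compact quasi-separated derived schemes, $\mathbb B\mathbb G_m$ and $(\mathbb A^\infty)_{dR}$ are 1-affine. Finite products of 1-affine prestacks are 1-affine [Ga, §§2–3].

**(C)** For reductive $G$, the scheme $G(K)_{\le N}$ is an étale locally trivial $G(O)$-torsor over a projective scheme $\mathrm{Gr}_{\le N}$ [Zh, §1]. Perfect complexes compactly generate $\mathsf{QCoh}$ of a projective scheme [Ne].

**(D)** The cohomology of an affine group scheme $H$ with coefficients in $M$ is computed by the complex $M\otimes\mathcal O(H)^{\otimes\bullet}$. For a normal subgroup $H'$, we have $H^i(H',M)=H^i(H,M\otimes\mathcal O(H/H'))$ and the Hochschild–Serre spectral sequence [Ja, I.4, I.6]. In characteristic zero, an affine algebraic group has no cohomology above its dimension.

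## 2. Geometry of the gauge action

### 2.1. Resonances

Let $E$ be an $n$-dimensional vector space over a field $F\supset k$. Fix $r\ge0$ and $C\in\operatorname{End}(E)[[t]]$, and put $\ell=nr+1$. For $m\in\mathbb Z$, consider the operator
$$D_m=t^r(\theta+m)+C$$
on $E[[t]]$. It preserves each $t^jE[[t]]$, and $D_m(tv)=tD_{m+1}(v)$.

Call $m$ *resonant* if $D_mv\equiv0 \pmod{t^\ell}$ for some $v$ with $v(0)\neq0$. This condition depends only on $C$ modulo $t^\ell$.

**Lemma 2.1.1.** *At most $n\ell$ integers are resonant.*

*Proof.* Let $\kappa_j(m)$ be the dimension of the kernel of $D_m$ on $E[[t]]/t^j$, and let $\kappa_j=\min_m\kappa_j(m)$. On this space, the minors of $D_m=D_0+mt^r$ are polynomials in $m$ of degree at most $nj$. Hence $\kappa_j(m)=\kappa_j$ for all but at most $nj$ integers $m$.

Each $p\times p$ minor of $t^r$ is the coefficient of $m^p$ in the corresponding minor of $D_m$. So the generic rank of $D_m$ is at least the rank of $t^r$, which gives $\kappa_j\le nr$. Since $\kappa_0=0$ and $\ell>nr$, there is an index $1\le j\le\ell$ with $\kappa_j\le\kappa_{j-1}$.

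Fix this $j$, and suppose that $\kappa_j(m)=\kappa_j$. Inside the kernel of $D_m$ on $E[[t]]/t^j$, the vectors divisible by $t$ form a subspace of dimension
$$\kappa_{j-1}(m+1)\ \ge\ \kappa_{j-1}\ \ge\ \kappa_j(m).$$
This subspace is therefore the whole kernel, so $m$ is not resonant. ∎

### 2.2. Cohomological dimension

In the rest of this section and in §3, $G$ is any affine algebraic group.

**Theorem 2.2.1.** *Put $b=(n+2)n\ell$. For every $G(O)$-equivariant $\mathcal O(V_r)$-module $M$, we have $H^i(G(O),M)=0$ for $i>b$.*

*Proof.* Let $\mathcal K_m\subset G(O)$ be the $m$th congruence subgroup. For $m\geq1$, its points are the $g=\exp(t^mv)$ with $v\in\mathfrak g[[t]]$. The map $g\mapsto v(0)$ identifies $\mathcal K_m/\mathcal K_{m+1}$ with the additive group $\mathfrak g$.

For $a\in V_r$, form $D_m$ using $E=\mathfrak g$ and $C=t^r\operatorname{ad}_a$. If $m\ge\ell$, then
$$\exp(t^mv)\cdot a\equiv a-t^{m-r}D_m(v)\pmod{t^{m-r+\ell}}.\tag{2.2.1}$$
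Indeed, the omitted terms are at least quadratic in $t^mv$, so they are divisible by $t^{2m-r}$. In particular, the projection from $V_r$ to the $n\ell$-dimensional affine space $P=V_r/t^\ell V_r$ is $\mathcal K_\ell$-invariant.

*Step 1.* Let $\eta$ be a point of the scheme $P$, with residue field $F$, and let $V_\eta$ be the fiber over it. We show that a $\mathcal K_\ell$-equivariant $\mathcal O(V_\eta)$-module $M$ has no $\mathcal K_\ell$-cohomology above degree $n^2\ell$.

The point $\eta$ determines the operators $D_m$ on $\mathfrak g_F[[t]]/t^\ell$. Suppose that $m\ge\ell$ is not resonant. Then there is an $F$-linear map $u:\mathfrak g_F[[t]]/t^\ell\to\mathfrak g_F$ with $u(D_mv)=-v(0)$. Define
$$\sigma:V_\eta\to\mathcal K_m/\mathcal K_{m+1},\qquad \sum_i a_it^i\mapsto u\Big(\sum_{i=0}^{\ell-1}a_{m-r+i}\,t^i\Big).$$
By (2.2.1), $\sigma$ is $\mathcal K_m$-equivariant. So $x\otimes f\mapsto\sigma^*(f)x$ is an equivariant retraction of $M\to M\otimes\mathcal O(\mathcal K_m/\mathcal K_{m+1})$. By (D), the restriction map
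$$H^i(\mathcal K_m,M)\to H^i(\mathcal K_{m+1},M)\tag{2.2.2}$$
is injective.

Since $\operatorname{colim}_m\mathcal O(\mathcal K_m)=k$, the complex in (D) shows that $\operatorname{colim}_mH^i(\mathcal K_m,M)=0$ for $i>0$. By (2.2.2), $M$ has no higher $\mathcal K_m$-cohomology once $m\geq\ell$ exceeds every resonant integer.

Now decrease $m$ to $\ell$ one step at a time. At a nonresonant $m$, the bound on the cohomological degree is unchanged, by (2.2.2). At a resonant $m$, it grows by at most $n$, by Hochschild–Serre. Lemma 2.1.1 gives the claim.

*Step 2.* Let $M$ be a $\mathcal K_\ell$-equivariant $\mathcal O(V_r)$-module. Say that $M$ has dimension $\le d$ if $M_{\mathfrak p}=0$ for all primes $\mathfrak p\subset\mathcal O(P)$ with $\dim\mathcal O(P)/\mathfrak p>d$. We show by induction on $d$ that such a module has no $\mathcal K_\ell$-cohomology above degree $n^2\ell+d$.

For $d=-1$ we have $M=0$. For $d\geq 0$, consider the equivariant map
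$$M\to\bigoplus_{\dim\mathcal O(P)/\mathfrak p=d}M_{\mathfrak p}.$$
Its kernel and cokernel have dimension $\le d-1$. Each $M_{\mathfrak p}$ is the union of its submodules killed by powers of $\mathfrak p$, and Step 1 applies to the successive quotients. Cohomology commutes with filtered colimits, so the direct sum has no cohomology above degree $n^2\ell$. The long exact sequences complete the induction.

*Step 3.* Every module has dimension $\le\dim P=n\ell$, and the group $G(O)/\mathcal K_\ell$ has dimension $n\ell$. Hochschild–Serre gives the bound $n^2\ell+2n\ell=b$. ∎

## 3. Connections with bounded poles

### 3.1. A lemma on adjunctions

We will use the following lemma three times. A full stable subcategory is *thick* if it is closed under retracts.

**Lemma 3.1.1.** *Consider a commutative square of DG categories and continuous functors*
$$\begin{array}{ccc}\mathcal C&\xrightarrow{\ \Phi\ }&\mathcal C'\\ {\scriptstyle R}\big\downarrow&&\big\downarrow{\scriptstyle R'}\\ \mathcal D&\xrightarrow{\ \Psi\ }&\mathcal D'.\end{array}$$
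*Suppose that $R$ and $R'$ have left adjoints $L$ and $L'$, and that the canonical map $L'\Psi\to\Phi L$ is an isomorphism.*

*(a) If $\Phi$ is an equivalence, and the images of $R$ and $R'$ generate $\mathcal D$ and $\mathcal D'$ as thick subcategories, then $\Psi$ is an equivalence.*

*(b) If $\Psi$ is an equivalence, and $R$ and $R'$ are conservative, then $\Phi$ is an equivalence.*

*Proof.* (a) By adjunction, $\operatorname{Hom}(x,y)\to\operatorname{Hom}(\Psi x,\Psi y)$ is an isomorphism for all $x$ when $y$ is in the image of $R$. The objects $y$ with this property form a thick subcategory, so $\Psi$ is fully faithful. Its essential image is thick and contains the image of $R'$.

(b) Both $R$ and $R'$ are monadic by the Barr–Beck–Lurie theorem, and $\Psi$ identifies the two monads [HA, §4.7.3]. ∎

### 3.2. 1-affineness of $\mathcal Y_r$

**Theorem 3.2.1.** *The prestack $\mathcal Y_r$ is 1-affine, and $\mathsf{QCoh}(\mathcal Y_r)$ is compactly generated.*

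*Proof.* Put $\mathcal A=\mathsf{QCoh}(\mathcal Y_r)$. The map $\pi:V_r\to\mathcal Y_r$ is affine, and the commutative algebra $\mathcal B=\pi_*\mathcal O$ is $\mathcal O\otimes\mathcal O(G(O))$.

*Step 1.* We show that $\mathcal O$ is a retract of a finite extension of objects of the form $\mathcal B\otimes\mathcal F$, that is, that $\mathcal B$ is descendable.

The fiber of $\mathcal O\to\mathcal B$ is $J=\mathcal O\otimes Q[-1]$, where $Q=\mathcal O(G(O))/k$. So the map $J^{\otimes j}\to\mathcal O$ is a class in $\operatorname{Ext}^j(\mathcal O\otimes Q^{\otimes j},\mathcal O)$. The representation $Q^{\otimes j}$ has countable dimension, so it is the union of an increasing sequence of finite-dimensional representations $E_i$. Therefore
$$R\operatorname{Hom}(\mathcal O\otimes Q^{\otimes j},\mathcal O)=\lim_i R\Gamma\big(G(O),\mathcal O(V_r)\otimes E_i^*\big).$$
By Theorem 2.2.1 and the Milnor sequence, this complex lies in degrees $\le b+1$. Hence $J^{\otimes(b+2)}\to\mathcal O$ is null, and $\mathcal O$ is a retract of its cone. The cone is a finite extension of the objects $\mathcal B\otimes J^{\otimes j}$ with $0\le j\le b+1$.

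*Step 2.* Let $\mathsf C$ be a sheaf of categories on $\mathcal Y_r$. For affine $T\to\mathcal Y_r$, the category $\mathsf C(T\times_{\mathcal Y_r}V_r)$ consists of the $\mathcal B$-modules in $\mathsf C(T)$. Taking the limit over $T$ gives
$$\mathsf C(V_r)=\mathcal B\text{-mod}\big(\Gamma(\mathcal Y_r,\mathsf C)\big)=\Gamma(\mathcal Y_r,\mathsf C)\otimes_{\mathcal A}\mathsf{QCoh}(V_r).$$
So the counit $\operatorname{Loc}\Gamma(\mathsf C)\to\mathsf C$ is an equivalence on $V_r$. Since every $T\to\mathcal Y_r$ lifts to $V_r$, it is an equivalence.

*Step 3.* For 1-affineness, it remains to see that $\operatorname{Loc}$ is conservative. Let $\Psi:\mathcal M\to\mathcal M'$ be an $\mathcal A$-linear functor such that $\operatorname{Loc}(\Psi)$ is an equivalence. Evaluating on $V_r$ shows that $\Psi$ induces an equivalence on $\mathcal B$-modules. By Step 1, the objects underlying $\mathcal B$-modules generate $\mathcal M$ and $\mathcal M'$ as thick subcategories. Lemma 3.1.1(a), applied to the forgetful functors, shows that $\Psi$ is an equivalence.

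*Step 4.* Each functor $R\Gamma(\mathcal Y_r,\mathcal B\otimes\mathcal F\otimes-)=R\Gamma(V_r,\pi^*(\mathcal F\otimes-))$ is continuous. By Step 1, so is $R\Gamma(\mathcal Y_r,-)$. Thus $\mathcal O\otimes E$ is compact for every finite-dimensional representation $E$ of $G(O)$. If $\mathcal F$ is right orthogonal to all these objects, then $R\Gamma(\mathcal Y_r,\mathcal B\otimes\mathcal F)=0$ by continuity. Hence $\pi^*\mathcal F=0$, and so $\mathcal F=0$. ∎

## 4. Compact generation and localization

### 4.1. Left adjoints to pullback

In this section $G$ is reductive.

Say that a map $f:Z\to Y$ *admits ?-pushforward* if, for every sheaf of categories $\mathsf C$ on $Y$, the functor $f^*:\Gamma(Y,\mathsf C)\to\Gamma(Z,\mathsf C)$ has a left adjoint $f_?$, and these left adjoints commute with all morphisms $\mathsf C\to\mathsf C'$. Such maps are closed under composition.

**Proposition 4.1.1.** *The map $q_r:\mathcal Y_r\to X$ admits ?-pushforward.*

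*Proof. Step 1.* We first give a criterion for a map $f:Z\to Y$. Suppose that for each affine $T\to Y$, the prestack $T\times_YZ$ is, up to étale sheafification, a colimit of quasi-compact quasi-separated derived schemes $p_i:Z_i\to T$. Suppose also that each $p_i^*$ has a $\mathsf{QCoh}(T)$-linear left adjoint $p_{i,?}$.

By (A) and (B),
$$\Gamma(T\times_YZ,\mathsf C)=\lim_i\ \mathsf C(T)\otimes_{\mathsf{QCoh}(T)}\mathsf{QCoh}(Z_i).$$
The pullback from $\mathsf C(T)$ has the left adjoint
$$(c_i)\mapsto\operatorname{colim}_i\,(\mathrm{id}\otimes p_{i,?})(c_i).$$
This formula commutes with every $\mathsf{QCoh}(T)$-linear functor out of $\mathsf C(T)$. In particular, it commutes with morphisms of sheaves of categories and with the restrictions $\mathsf C(T)\to\mathsf C(T')$. The adjunctions therefore pass to the limit over $T$ [HA, §4.7.4], and $f$ admits ?-pushforward.

*Step 2.* The criterion applies to $\mathcal Y_r\to V/G(O)$. Lift a point $T=\operatorname{Spec}A$ of the target to some $V_s$ with $s\geq r$. The fiber product is $\operatorname{colim}_{i\ge s}T\times_{V_i}V_r$. As $V_r\subset V_i$ is cut out by finitely many coordinates, each term is the spectrum of a Koszul algebra $B$ that is perfect over $A$. The functor $B\otimes_A-$ has the $A$-linear left adjoint $\operatorname{Hom}_A(B,A)\otimes_B-$.

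*Step 3.* The criterion also applies to $V/G(O)\to X$. Here the fiber product is $T\times G(K)/G(O)$, so by (C) we may take $Z_i=T\times\mathrm{Gr}_{\le i}$. Since $\mathrm{Gr}_{\le i}$ is projective, $\mathsf{Vect}\to\mathsf{QCoh}(\mathrm{Gr}_{\le i})$ has a left adjoint, given on perfect complexes by $\mathcal P\mapsto R\Gamma(\mathcal P^\vee)^\vee$. Tensor this adjunction with $\mathsf{QCoh}(T)$. ∎

### 4.2. Compact generation

Let $\mathcal Y=\coprod_r\mathcal Y_r$. The map $q:\mathcal Y\to X$ admits ?-pushforward, with $q_?=\bigoplus_rq_{r,?}$. The functor $q^*$ is conservative for every sheaf of categories, since every affine $T\to X$ lifts to $\mathcal Y$. Equivalently, the image of $q_?$ generates under colimits.

**Corollary 4.2.1.** *The category $\mathsf{QCoh}(X)$ is compactly generated.*

*Proof.* The functors $q_{r,?}$ preserve compact objects because their right adjoints are continuous. Their images generate, so Theorem 3.2.1 gives the result. ∎

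### 4.3. Localization

**Theorem 4.3.1.** *The functor $\operatorname{Loc}$ for $X$ is fully faithful.*

*Proof.* Put $\mathcal A=\mathsf{QCoh}(X)$. Let $\mathcal M$ be an $\mathcal A$-module category and $\mathsf C=\operatorname{Loc}(\mathcal M)$. We apply Lemma 3.1.1(b) to the square
$$\begin{array}{ccc}\mathcal M&\xrightarrow{\ \Phi\ }&\Gamma(X,\mathsf C)\\ {\scriptstyle \mathrm{id}\otimes q^*}\big\downarrow&&\big\downarrow{\scriptstyle q^*}\\ \mathcal M\otimes_{\mathcal A}\mathsf{QCoh}(\mathcal Y)&\xrightarrow{\ \Psi\ }&\Gamma(\mathcal Y,\mathsf C),\end{array}$$
in which $\Phi$ is the unit of the adjunction.

The restriction of $\mathsf C$ to $\mathcal Y_r$ is the localization of $\mathcal M\otimes_{\mathcal A}\mathsf{QCoh}(\mathcal Y_r)$. Products of DG categories are also coproducts, so they commute with tensor products. Hence $\Psi$ is an equivalence by Theorem 3.2.1.

Tensoring with an object of $\mathcal A$ is an endomorphism of the sheaf of categories $\mathsf{QCoh}_{/X}$. So $q_?:\mathsf{QCoh}(\mathcal Y)\to\mathcal A$ is $\mathcal A$-linear, and $\mathrm{id}\otimes q_?$ is left adjoint to $\mathrm{id}\otimes q^*$. Its image generates $\mathcal M$ under colimits, because the image of $q_?$ generates $\mathcal A$. Thus both vertical functors are conservative.

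Finally, each $x\in\mathcal M$ defines a morphism $\mathsf{QCoh}_{/X}\to\mathsf C$, and $q_?$ commutes with this morphism. This says that $q_?\Psi\to\Phi(\mathrm{id}\otimes q_?)$ is an isomorphism on the objects $x\otimes\mathcal F$. These generate under colimits, so the lemma applies and $\Phi$ is an equivalence. ∎

## 5. Infinitesimal analysis: the obstruction

### 5.1. Statement

**Theorem 5.1.1.** *Let $G$ be an affine algebraic group with a cocharacter $\mathbb G_m\to G$ that acts nontrivially on $\mathfrak g$. Then $\Gamma:\mathsf{ShvCat}_{/X}\to\mathsf{QCoh}(X)\text{-mod}$ is not fully faithful. In particular, $X$ is not 1-affine.*

In §5.2 we show that full faithfulness of $\Gamma$ forces certain categories to be retracts of compactly generated ones. (This property is equivalent to dualizability, though we do not use that.) In §5.3 we give a criterion that rules it out, and in §5.4 we verify the criterion by a matrix computation.

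### 5.2. A necessary condition

Let $\cdots\to B_2\to B_1\to B_0$ be a tower of connective commutative DG algebras. Form the colimit of DG categories along restriction of scalars:
$$\mathcal Q=\operatorname{colim}_N\ B_N\text{-mod}.$$
Write $i_N:B_N\text{-mod}\to\mathcal Q$ for the structure functors. The category $\mathcal Q$ is also the limit along the right adjoints [HTT, §5.5.3]. Hence, if $i_N^R$ is the right adjoint of $i_N$, every $x\in\mathcal Q$ satisfies
$$x=\operatorname{colim}_N\ i_Ni_N^R(x).\tag{5.2.1}$$

**Lemma 5.2.1.** *Let $Y$ be a prestack for which $\Gamma$ is fully faithful. Let $f:S\to Y$ be a map from an affine scheme, with $S\times_YS=\operatorname{colim}_N\operatorname{Spec}B_N$. Then there are a compactly generated DG category $\mathcal E$ and continuous functors $s:\mathcal Q\to\mathcal E$ and $L:\mathcal E\to\mathcal Q$ with $Ls\simeq\mathrm{id}$.*

*Proof.* For a DG category $\mathcal D$, put $\mathsf C_{\mathcal D}=f_*(\mathsf{QCoh}_{/S}\otimes\mathcal D)$. By (A), its global sections are $\mathsf{QCoh}(S)\otimes\mathcal D$, and
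$$\mathsf C_{\mathcal D}(S)=\lim_N\,(B_N\text{-mod}\otimes\mathcal D)=\lim_N\mathsf{Fun}(B_N\text{-mod},\mathcal D)=\mathsf{Fun}(\mathcal Q,\mathcal D).$$
Here $\mathsf{Fun}$ denotes continuous functors. The middle equality uses the self-duality of $B_N\text{-mod}$, under which extension of scalars is dual to restriction.

By assumption, the counit $\operatorname{Loc}\Gamma(\mathsf C_{\mathcal D})\to\mathsf C_{\mathcal D}$ is an equivalence. Evaluating it on $S$ gives an equivalence, natural in $\mathcal D$,
$$\mathcal N\otimes\mathcal D\simeq\mathsf{Fun}(\mathcal Q,\mathcal D),\qquad \mathcal N=\mathsf{QCoh}(S)\otimes_{\mathsf{QCoh}(Y)}\mathsf{QCoh}(S).$$

Like any presentable DG category, $\mathcal Q$ is a Verdier quotient $L:\mathcal E\to\mathcal Q$ of a compactly generated one. One can take for $\mathcal E$ the ind-completion of its $\kappa$-compact objects, for large $\kappa$. Tensoring with $\mathcal N$ preserves colimits, so $\mathcal N\otimes\mathcal E\to\mathcal N\otimes\mathcal Q$ is again a quotient, and in particular is essentially surjective. Therefore $\mathsf{Fun}(\mathcal Q,\mathcal E)\to\mathsf{Fun}(\mathcal Q,\mathcal Q)$ is essentially surjective. Let $s$ be a lift of the identity. ∎

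### 5.3. A criterion for failure

Let $\Lambda=k[\epsilon]$ be the exterior algebra on a generator of degree $-1$, with zero differential. Recall that $\operatorname{Ext}^*_\Lambda(k,k)=k[\xi]$, with $\xi$ in degree $2$.

**Lemma 5.3.1.** *Suppose that for each $m\ge1$ we are given maps of commutative DG algebras $\alpha_m:\Lambda\to B_N$, compatible as $N\geq0$ varies, and $\beta_m:B_m\to\Lambda$. Assume that:*

*(i) the composite $\beta_m\alpha_m$ is the identity of $\Lambda$;*

*(ii) the composite $B_m\xrightarrow{\beta_m}\Lambda\to k$ factors through $B_m\to B_0$;*

*(iii) for every $N$, there is an $m$ with $\alpha_m(\epsilon)=0$ in $B_N$.*

*Then there is no triple $(\mathcal E,s,L)$ as in Lemma 5.2.1.*

*Proof.* Restriction of scalars gives continuous functors
$$\operatorname{Oblv}:\mathcal Q\to\mathsf{Vect},\qquad \alpha_{m*}:\mathcal Q\to\Lambda\text{-mod},\qquad\beta_{m*}:\Lambda\text{-mod}\to\mathcal Q.$$
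The last two preserve underlying complexes, and $\alpha_{m*}\beta_{m*}=\mathrm{id}$ by (i). Write $H^0(x)$ for $H^0(\operatorname{Oblv}x)$, and put $\delta=i_0(B_0)$. By (ii), there are maps $\rho_m:\delta\to\beta_{m*}k$ that send $1\in H^0(\delta)$ to $1\in k$.

Suppose that $(\mathcal E,s,L)$ exists.

*Step 1.* Write $s(\delta)$ as a filtered colimit of compact objects. Since $H^0\circ L$ commutes with filtered colimits, there are a compact object $c$ and a map $c\to s(\delta)$ such that $1\in H^0(\delta)$ lifts along the induced map $\varphi:L(c)\to\delta$. By (5.2.1), there are an integer $N$, a $B_N$-module $y$ and a map $i_N(y)\to L(c)$ such that $1$ lifts further to a class $\tilde1\in H^0(y)$.

*Step 2.* Choose $m$ as in (iii) for this $N$. Then $\Lambda$ acts on $y$ through its augmentation, so $\tilde1$ is represented by a map of $\Lambda$-modules $k\to\alpha_{m*}i_N(y)$. The composite
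$$k\to\alpha_{m*}i_N(y)\to\alpha_{m*}L(c)\xrightarrow{\ \alpha_{m*}(\rho_m\varphi)\ }k$$
sends $1$ to $1$, so it is an isomorphism. Thus $\alpha_{m*}(\rho_m\varphi)$ is a split epimorphism.

*Step 3.* In $\Lambda\text{-mod}$, the powers of $\xi$ define a map
$$k\to\prod_{j\ge0}k[2j]=\bigoplus_{j\ge0}k[2j].$$
The sum and the product agree because the terms lie in distinct degrees. Apply the continuous functor $s\beta_{m*}$, and precompose with $c\to s(\delta)\to s(\beta_{m*}k)$. Since $c$ is compact, the $j$th component of the resulting map is null for $j\gg0$. Applying $\alpha_{m*}L$ gives
$$\xi^j\circ\alpha_{m*}(\rho_m\varphi)=0.$$
By Step 2, $\xi^j=0$, a contradiction. ∎

**Example 5.3.2.** Take $S=\{0\}$ and $Y=\mathbb A^\infty$. Then $B_N=k[\epsilon_1,\dots,\epsilon_N]$. Let $\alpha_m(\epsilon)=\epsilon_m$, read as zero when $m>N$, and let $\beta_m$ kill the other generators. The two lemmas recover the theorem of [GR] that $\mathbb A^\infty$ is not 1-affine.

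### 5.4. Proof of Theorem 5.1.1

*Step 1: the family.* By hypothesis, some rational multiple $h$ of the derivative of the cocharacter satisfies $[h,e]=e$ for a nonzero $e\in\mathfrak g$. The element $h$ is diagonalizable on $W$. Choose an eigenvector $w$, with eigenvalue $\nu$, such that $ew\neq0$. Then $ew$ has eigenvalue $\nu+1$, so there is $w^*\in W^*$ with
$$w^*\circ h=(\nu+1)w^*,\qquad \langle w^*,ew\rangle=1.$$
For $SL_2$, one can take $h=\operatorname{diag}(\frac12,-\frac12)$ and $e=E_{12}$, and then $\langle w^*,gw\rangle$ is the upper right entry of $g$.

Let $S=\operatorname{Spec}\prod_{m\ge1}k$, and let $\lambda$ be the function $(1,2,3,\dots)$ on $S$. Each $m\geq1$ gives an open and closed $k$-point of $S$, at which $\lambda=m$. The point $\lambda h\in V_0(S)$ defines a map $S\to X$.

*Step 2: the tower.* Put $U_N=S\times S\times G(K)_{\le N}$, and define
$$\mu:U_N\to V_{2N},\qquad \mu(s_1,s_2,g)=g\cdot(\lambda(s_1)h)-\lambda(s_2)h.$$
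Since $X=V/G(K)$, and since filtered colimits of prestacks commute with fiber products,
$$S\times_XS=(S\times G(K))\times_VS=\operatorname{colim}_N\ U_N\times_{V_{2N}}\{0\}.$$
The $N$th term is the spectrum of the Koszul algebra
$$B_N=\mathcal O(U_N)\otimes\operatorname{Sym}(V_{2N}^\vee[1]),\qquad d\psi=\psi\circ\mu\quad(\psi\in V_{2N}^\vee),$$
where $V_{2N}^\vee$ is the continuous dual. The transition maps are given by restriction. Concretely, an element of degree $-1$ is a function $z(u;v)$ on $U_N\times V_{2N}$ that is linear in $v$, and its differential is the function $z(u;\mu(u))$.

*Step 3: the maps $\alpha_m$.* Let $\mathbf 1_m\in\mathcal O(S\times S)$ be the idempotent supported at the point $(m,m)$. Write $[t^{-m}]$ for the coefficient of $t^{-m}$ in a Laurent series. Using the matrix product $vg$, define
$$z_m(s_1,s_2,g;v)=\mathbf 1_m(s_1,s_2)\cdot[t^{-m}]\,\langle w^*,v\,g\,w\rangle .$$
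This gives elements of degree $-1$ in all the $B_N$, compatibly with restriction.

We check that $z_m$ is a cycle. Over the point $(m,m)$ we have $\mu g=m(gh-hg)-\theta(g)$. By the choice of $w$ and $w^*$,
$$\langle w^*,\mu\,g\,w\rangle=-(\theta+m)\langle w^*,gw\rangle.$$
The coefficient of $t^{-m}$ vanishes on the image of $\theta+m$. Hence $dz_m=0$, and we may set $\alpha_m(\epsilon)=z_m$.

On $U_N\times V_{2N}$, the product $vg$ has a pole of order at most $3N$. So $z_m=0$ in $B_N$ whenever $m>3N$. This is condition (iii) of Lemma 5.3.1.

*Step 4: the maps $\beta_m$.* The $k$-point $u_m=(m,m,1)$ lies in $U_0$ and satisfies $\mu(u_m)=0$. Define $\beta_m:B_m\to\Lambda$ on $\mathcal O(U_m)$ by evaluation at $u_m$, and on the generators $\psi\in V_{2m}^\vee$ by
$$\beta_m(\psi)=\psi(t^{-m}e)\,\epsilon.$$
This respects differentials because $\mu(u_m)=0$. We have
$$\beta_m(z_m)=[t^{-m}]\langle w^*,t^{-m}ew\rangle\,\epsilon=\epsilon,$$
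which is (i). The composite $B_m\to\Lambda\to k$ is evaluation at $u_m\in U_0$, which gives (ii).

So Lemma 5.3.1 applies to this tower. By Lemma 5.2.1, $\Gamma$ is not fully faithful. ∎

## 6. Conclusion of the proof of the main theorem

### 6.1. Tori

Part (1) of the Main Theorem is Theorem 4.3.1. If $G$ is split, connected and not a torus, then any coroot satisfies the hypothesis of Theorem 5.1.1. It remains to treat split tori, for which we use the description of $X$ given in [Ra, §1].

**Proposition 6.1.1.** *If $G$ is a split torus, then $X$ is 1-affine.*

*Proof.* By (B), we may assume that $G=\mathbb G_m$. Up to Zariski sheafification, $G(K)=t^{\mathbb Z}\times H$. Here a point of $H$ is uniquely a product $c\exp(v_-)\exp(v_+)$, with $c\in\mathbb G_m$, with $v_+\in tk[[t]]$, and with $v_-\in t^{-1}k[t^{-1}]$ having nilpotent coefficients.

Such a point acts on $V$ as translation by $-\theta(v_-+v_+)$. Since $\theta$ is invertible on series without constant term,
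$$X':=V/H\simeq(\mathbb A^\infty)_{dR}\times\mathbb A^1\times\mathbb B\mathbb G_m.$$
This prestack is 1-affine by (B). By (A), we may replace $X$ with $X'/\mathbb Z$.

Let $f:X'\to X$ be the projection. For a sheaf of categories $\mathsf C$ on $X$, the category $\Gamma(X,\mathsf C)$ consists of the $\mathbb Z$-equivariant objects of $\Gamma(X',\mathsf C)$. The forgetful functor $f^*$ has a left adjoint $f_?$, which takes an object to the sum of its translates. This left adjoint commutes with morphisms of sheaves of categories, and every object $x$ is a retract of $f^*f_?x$.

By Lemma 3.1.1(a), a morphism inducing an equivalence on $\Gamma(X,-)$ also induces one on $\Gamma(X',-)$. Since $X'$ is 1-affine, the morphism is an equivalence over $X'$, and hence over $X$. So $\Gamma$ is conservative. Together with Theorem 4.3.1, this proves that $X$ is 1-affine. ∎

This completes the proof of the Main Theorem.

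### 6.2. Comparison with the argument of [Ra]

Since Theorem 5.1.1 contradicts [Ra], we identify a step there that fails. A monad is called *effective* in [Ra] if the cones of the maps from the identity to the partial totalizations of its cobar construction form a nilpotent tower. Proposition 6.10.1 of [Ra] asserts that effectiveness of an $\mathcal A$-linear monad survives $-\otimes_{\mathcal A}\mathcal M$. The tensor product calculations of [Ra, §6] rest on this. However, the nullhomotopies in the definition need not be $\mathcal A$-linear, and the proposition is false.

For example, take $\mathcal A=\mathsf{QCoh}(\mathbb A^1)$ and $i:\{0\}\to\mathbb A^1$. The monad $i^*i_?$ on $\mathsf{Vect}$ is tensoring with $k\oplus k[-1]$. Its unit splits, so it is effective. After applying $-\otimes_{\mathcal A}\mathsf{Vect}$, it becomes a monad on $\Lambda\text{-mod}$ whose values are induced from $\mathsf{Vect}$. If this monad were effective, $k$ would be a retract of a finite extension of induced modules. The map $\xi:k\to k[2]$ is zero on cohomology, so it would then be nilpotent, which it is not.
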